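\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathbb M}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\SF}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\id}{\mathrm{id}}
\newcommand{\slo}{\mathrm{sl}}
\newcommand{\ap}{\mathrm{ap}}
\newcommand{\p}{\partial}
\newcommand{\vare}{\varepsilon}
\newcommand{\ls}{\lesssim}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\diag}{diag}

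\begin{document}

\title[Splash singularity from an arbitrary domain]{Splash singularity from an arbitrary domain for the free boundary incompressible viscous MHD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the free boundary incompressible viscous magnetohydrodynamics (MHD) equations in $\R^d$, $d\ge2$, can form a splash singularity from every smooth bounded domain and for every initial magnetic field. Any compatible initial velocity can be changed by a smooth perturbation of arbitrarily small energy, supported near a prescribed boundary point, so that the interface remains regular but self-intersects near that point in an arbitrarily short time. Earlier constructions start from a domain that is already close to self-intersection. Here one small vortical flow raises two bumps on the surface, and finitely many flows at larger scales compress the surface until the bumps collide.
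\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study an incompressible viscous plasma without magnetic diffusivity in a bounded domain $\Omega(t)\subset\R^d$ whose boundary moves with the fluid. The viscosity and the permeability are normalized to one, and $S(u)=\nabla u+(\nabla u)^\top$. The velocity $u$, the magnetic field $H$ and the total pressure $p$ satisfy
\begin{equation}\label{mhd}
\begin{cases}
\p_tu+u\cdot\nabla u-\Delta u+\nabla p=H\cdot\nabla H,&\text{in }\Omega(t),\\
\p_tH+u\cdot\nabla H=H\cdot\nabla u,&\text{in }\Omega(t),\\
\dive u=0,\quad\dive H=0,&\text{in }\Omega(t),\\
(-pI+S(u)+H\otimes H)n=0,&\text{on }\p\Omega(t),\\
u(0)=u_0,\quad H(0)=H_0,&\text{in }\Omega_0,
\end{cases}
\end{equation}
where $n$ is the outer unit normal. The data are called \emph{compatible} if
\begin{equation}\label{comp}
\dive u_0=\dive H_0=0\ \text{ in }\Omega_0,\qquad
\big[(S(u_0)+H_0\otimes H_0)n\big]_{\tan}=0\ \text{ on }\p\Omega_0 .
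\end{equation}
We do not require $H_0\cdot n=0$.

Let $X(t)$ be the flow map of $u$. We say that a \emph{splash singularity} forms at time $t^*$ if the following hold. The map $X$ is continuous on $[0,t^*]$ with values in $C^1(\overline\Omega_0)$, and its trace is continuous with values in $C^2(\p\Omega_0)$. For $t<t^*$, $X(t)$ is an embedding. The map $X(t^*)$ is an immersion which is injective in $\Omega_0$ and sends two distinct boundary points to one \emph{contact point}.

The main result is the following.

\begin{theorem}\label{main}
Let $d\ge2$ and $3d+5\le k\le\infty$. Let $\Omega_0\subset\R^d$ be any bounded smooth domain, and let $u_*,H_0\in H^k(\Omega_0)$ be any compatible data. For every $x_0\in\p\Omega_0$ and $\vare>0$ there is $u'\in C^\infty(\overline\Omega_0)$ with
\[
\operatorname{supp}u'\subset B(x_0,\vare),\qquad\|u'\|_{L^2(\Omega_0)}<\vare,
\]
such that $(u_*+u',H_0)$ is compatible and the solution of \eqref{mhd} with these data forms a splash singularity at a time $t^*\in(0,\vare)$. All contact points lie in $B(x_0,\vare)$. If $k=\infty$, the interface is $C^\infty$ up to and including the time $t^*$.
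\end{theorem}

\begin{corollary}\label{cor}
For every bounded smooth domain $\Omega_0\subset\R^d$, every divergence free $H_0\in H^k(\Omega_0)$ and every $\vare>0$, there is a compatible $u_0\in H^k(\Omega_0)$ with $\|u_0\|_{L^2}<\vare$ for which a splash singularity forms before time $\vare$.
\end{corollary}

The solutions are strong solutions in the conormal class of Section \ref{spaces}, and they are unique in that class. In particular $u\in L^2_t(H^2\cap W^{1,\infty})$ and $H\in L^\infty_t(H^1\cap L^\infty)$ up to time $t^*$.

Splash singularities were discovered for water waves by Castro, C\'ordoba, Fefferman, Gancedo and G\'omez-Serrano \cite{CCFGG1}, and were constructed for the three-dimensional Euler equations by Coutand and Shkoller \cite{CS1}. The same two groups treated the Navier--Stokes equations in \cite{CCFGG2} and \cite{CS2}. Viscoelastic fluids were studied in \cite{DMS}, and surface tension was recently included by Giga and Gu \cite{GG}.

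For \eqref{mhd}, Hao and Yang \cite{HY} proved that there exists a planar domain from which a splash forms, with an arbitrary initial magnetic field. Hong, Luo and Zhao \cite{HLZ} constructed splashing data in three dimensions with $H_0\cdot n=0$, by a method that applies for all $d\ge2$. For ideal MHD we refer to \cite{CEH,LY}.

In all the viscous results above, the initial domain is part of the construction. Two pieces of its boundary are placed at a small distance, and the initial velocity closes the gap before the geometry has time to change. Theorem \ref{main} removes this hypothesis. It applies, for example, to a ball, and it shows that splashing velocities are $L^2$-dense among all compatible ones. To our knowledge this is new even for $H_0=0$ and a disc.

\begin{remark}
For $d=2$ the $L^2$ norm is invariant under the scaling of the equations, and Theorem \ref{halfplane} below gives overlapping solutions in the half-plane with arbitrarily small $L^2$ data. In contrast, data that are small in certain critical Besov spaces with summation index one give global solutions in the half-space \cite{OS}. We do not determine the size of the contact set, so we make no claim about splat singularities.
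\end{remark}

As in \cite{CCFGG2,CS2,HY}, we continue the solution until the fluid overlaps itself and then go back to the first time of contact. We say that a map \emph{overlaps} if it takes the same value at two distinct interior points. For local diffeomorphisms this property is open under local $C^1$ convergence. The overlap is produced as follows.

\begin{itemize}
\item At very small scales, a boundary point of a planar flow sees a half-plane under pure strain, and inertia is negligible. For this quasi-steady problem we give an explicit solution in which two infinitesimal bumps inflate and collide. It is built by the conformal mapping method and the conservation laws for Stokes flow of \cite{Ri,CHK,CT}.
\item A small Navier--Stokes flow in the half-plane comes to rest and leaves behind a displacement of the surface. We can prescribe this displacement approximately.
\item The main estimate shows that such a flow can be inserted at a very small scale into any given solution. The displacement left behind then follows the quasi-steady problem.
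\item Each insertion of size $\eta$ can add about $\eta$ to the logarithmic compression of the surface at a point, and it costs energy $O(\eta^2)$. So any compression can be reached with arbitrarily small energy. This use of many scales is in the spirit of norm inflation arguments such as \cite{BP}. A last insertion creates the two bumps.
\item The planar solution is placed, at a small scale, in the normal planes of a $(d-2)$-sphere in $\p\Omega_0$. At this scale the curvature, $u_*$ and $H_0$ are negligible.
\end{itemize}

Section \ref{spaces} introduces the function spaces, and Section \ref{lagr} the Lagrangian formulation. Section \ref{local} contains the local theory. The two model flows are constructed in Section \ref{models}, and the insertion estimate is proved in Section \ref{stab}. Section \ref{splash} completes the proofs. The appendix contains two auxiliary lemmas.

\section{Conormal spaces}\label{spaces}

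Fix $m=2d+2$. We use two reference domains $D$, with coordinate $y$ and $\nabla=\nabla_y$. Each carries a finite family $\mathcal Z$ of vector fields tangent to $\p D$.

\emph{Setting I.} Here $D=\{y\in\R^2:y_2<0\}$ and $\mathcal Z=\{\p_1\}$. We keep the same $m$ when $d>2$.

\emph{Setting II.} Here $D=\kappa^{-1}\Omega_0$ and $y=x/\kappa$, with $0<\kappa\le1$. Let $\Gamma\subset\p\Omega_0\cap B(x_0,\vare/2)$ be a point if $d=2$, and the boundary of a small coordinate ball of $\p\Omega_0$ if $d\ge3$. Near $\Gamma$ we use tubular coordinates $\Theta(x_1,x_2,\sigma)$, $\sigma\in\Gamma$. The coordinate $x_2$ is the signed distance to $\p\Omega_0$, negative inside, and $x_1$ is the signed distance to $\Gamma$ within $\p\Omega_0$.

Cover $\overline\Omega_0$ by finitely many charts $(x_1,x_2,\sigma_1,\dots,\sigma_{d-2})$ in which the boundary is $x_2=0$. Choose cutoffs $\theta$ in these charts such that the interiors of the sets $\{\theta=1\}$ cover $\overline\Omega_0$. A chart is required to be tubular if the support of its cutoff meets $\Gamma$. The family $\mathcal Z$ consists of the fields $\theta\p_{\sigma_j}$ and the fields $\kappa Z'$, where $Z'$ runs through a fixed finite set generating all smooth fields tangent to $\p\Omega_0$.

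In Setting II all $L^2$-based norms on $D$ and $\p D$ are multiplied by $\kappa^{(d-2)/2}$. Thus in each chart, with $y_i=x_i/\kappa$, the measure is comparable to $dy_1dy_2d\sigma$, and $\mathcal Z$ controls the derivatives in $y_1$ and $\sigma$. The commutators $[Z,\nabla]$ are combinations of components of $\nabla$, with coefficients bounded together with all their $\nabla$- and $\mathcal Z$-derivatives. \emph{All constants are independent of $\kappa$.}

Write $\|\cdot\|$ for the $L^2(D)$ norm, and set $\|g\|_{H^{-1}}=\inf\{\|U\|:\dive U=g\}$. For words $Z^\alpha$ in $\mathcal Z$, define the norm of $H^{j,l}$ by
\[
\|f\|_{j,l}=\sum_{|\alpha|\le l}\|Z^\alpha f\|_{H^j}.
\]
We use the same notation on $\p D$. The trace $H^{1,m}\to H^{1/2,m}(\p D)$ has a bounded right inverse, obtained by solving $(1-\Delta)f=0$. We also have $\|\dive U\|_{-1,m}\ls\|U\|_{0,m}$. Indeed $Z\dive U=\dive[Z,U]+U\cdot\nabla\dive Z$, and in Setting II the last term is handled by $\nabla\dive Z=O(\kappa)$ and Poincar\'e's inequality.

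Sobolev's inequality in $y_2$ and in the remaining variables separately gives
\begin{equation}\label{sob}
\|f\|_\infty\ls\|f\|_{0,d}^{1/2}\|f\|_{1,d}^{1/2},\qquad\|fg\|\ls\|f\|_{1,0}\|g\|_{0,d}.
\end{equation}
Coefficients are measured in the space $\A\supset H^{1,m}$ with norm
\[
|c|_\A=\|c\|_\infty+\|\nabla c\|_{0,m}+\sum_{1\le|\alpha|\le m}\|Z^\alpha c\|.
\]
By \eqref{sob} and the Leibniz rule, $\A$ is an algebra. Its elements multiply $H^{0,m}$, $H^{1,m}$, $H^{0,m}(\p D)$ and $H^{1/2,m}(\p D)$.

For a time interval $I$, the space $H^{1/4}(I)$ is normed through extension by zero. Sharp cutoffs in time are bounded on it, and its squared norm is comparable to the sum of the squared norms on unit intervals. Multiplication by $c(t)$ has norm $\ls\|c\|_{L^\infty}+|I|^{1/2}\|c_t\|_{L^2}$, by interpolation between $L^2$ and $H^1_0$. With all time norms taken over $I$, put
\begin{align*}
\HH&=L^2H^{1/2,m}(\p D)\cap H^{1/4}H^{0,m}(\p D),\qquad\|c\|_\M=\|c\|_{L^\infty\A}+\|c_t\|_{L^2\A},\\
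\|(v,q)\|_{\dot\X}&=\|v_t\|_{L^2H^{0,m}}+\|\nabla v\|_{L^2H^{1,m}}+\|\nabla q\|_{L^2H^{0,m}}+\|(\nabla v,q)|_{\p D}\|_\HH,\\
\|(v,q)\|_\X&=\|(v,q)\|_{\dot\X}+\|v\|_{L^\infty H^{0,m}},\\
\|(f,g,h)\|_\Y&=\|f\|_{L^2H^{0,m}}+\|g\|_{L^2H^{1,m}}+\|g_t\|_{L^2H^{-1,m}}+\|h\|_\HH .
\end{align*}
The subspaces $\X_0$ and $\Y_0$ consist of the elements for which $v$, respectively $g$, vanishes at the left endpoint of $I$. No boundary compatibility condition enters at this level of time regularity. We write $I_j=(j,j+1)$ and $\langle t\rangle=1+t$. A subscript $\omega$ denotes a weighted norm, for example $\|\cdot\|_{\dot\X,\omega}^2=\sum_j\langle j\rangle^{2\omega}\|\cdot\|^2_{\dot\X(I_j)}$.

\section{Lagrangian coordinates}\label{lagr}

For a time-dependent map $X$ let $a=\cof\nabla X$. By the Piola identity, $\dive a=0$ and $a:\nabla w=\dive(a^\top w)$. Define
\[
\Sigma_X(w,\pi)=(\nabla w\,a^\top+a\nabla w^\top-\pi I)a,\qquad
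L_X(w,\pi)=\big(w_t-\dive\Sigma_X,\ a:\nabla w,\ \Sigma_Xn\big),
\]
where $n$ is now the normal of $D$. Given $(v,q)$, put $X=\id+\int_0^tv$ and
\begin{equation}\label{N}
N(v,q)=L_X(v,q)+\big(-\dive(\nabla X\,H_0\otimes H_0),\ 0,\ (\nabla X\,H_0\otimes H_0)n\big).
\end{equation}
A \emph{solution} is a pair $(v,q)\in\X$ with $N(v,q)=0$. Then $\det\nabla X=1$. While $X(t)$ is injective, the formulas $u\circ X=v$, $p\circ X=q$ and $H\circ X=\nabla X\,H_0$ give a solution of \eqref{mhd}. The equation $N=0$ remains meaningful when $X$ overlaps. It is invariant under the scaling
\begin{equation}\label{scale}
(X,v,q,H_0)\mapsto(\kappa^{-1}X,\kappa v,\kappa^2q,\kappa H_0)(\kappa^2t,\kappa y).
\end{equation}
In Setting I we always take $H_0=0$.

\begin{lemma}\label{bil}
Let $|I|$, $\|\nabla X\|_\M$, $\|\nabla X'\|_\M\le K$, and put $\xi=X'-X$ and $(f,g,h)=(L_{X'}-L_X)(v,q)$. Then
\[
\|(f,g,h)\|_\Y\ls\|\nabla\xi\|_\M\|(v,q)\|_\X .
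\]
In two dimensions the right side can be replaced by $\|\nabla\xi\|_\M\|(v,q)\|_{\dot\X}+\|\nabla\xi_t\|_{L^2\A}\|v\|_{L^\infty H^{0,m}}$. If $I=(t_0,t_0+\delta)$ and $\nabla\xi(t_0)=0$, it can be replaced by
\begin{enumerate}
\item $\delta^{1/2}\|\nabla\xi_t\|_{L^2\A}\|(v,q)\|_\X$, provided $v(t_0)=0$;
\item $\delta^{1/2}\|(w,\pi)\|_\X\|(v,q)\|_\X$, provided $\xi_t=w$ and $(w,\pi)\in\X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients are polynomials in $\nabla X$, and $\dive(qa)=a\nabla q$. So everything follows from the multiplier properties of Section \ref{spaces}, except for $g_t$. Let $X_\theta=X+\theta\xi$. Then
\[
g=\int_0^1D^2\det(\nabla X_\theta)[\nabla\xi,\nabla v]\,d\theta .
\]
By the Piola identity and symmetry, the integrand is both $\dive(D\cof[\nabla\xi]^\top v)$ and $\dive(D\cof[\nabla v]^\top\xi)$. The first form gives the general bounds.

For the short-time bounds, $\|\nabla\xi\|_{L^\infty\A}\le\delta^{1/2}\|\nabla\xi_t\|_{L^2\A}$ handles every term except $D^2\det[\nabla\xi_t,\nabla v]$. In case (1) use the first form and $\|v\|_{L^\infty H^{0,m}}\le\delta^{1/2}\|v_t\|_{L^2H^{0,m}}$. In case (2) use the second form and the same bound for $w$.
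\end{proof}

In Setting I we also need an estimate in which $(v,q)$ is measured by multiplier norms. Let $\mathcal B^l=\{h\in L^\infty(\R):h'\in H^{l-1}\}$. It multiplies $H^l(\R)$ for $l\ge1$. Put
\begin{align*}
[v,q]_I&=\|(v_t,\nabla q)\|_{L^2H^{0,m}}+\|\nabla v\|_{L^2\A}+\|(\nabla v,q)|_{\p D}\|_{L^2\mathcal B^{m+1/2}\cap H^{1/4}\mathcal B^m},\\
d_I(\xi)&=\|\nabla\xi\|_{L^\infty H^{1,m}}+\|\nabla\xi_t\|_{L^2H^{1,m}}+\|\xi_t\|_{L^\infty H^{0,m}},
\end{align*}
where $H^{1/4}\mathcal B^m$ carries the Slobodeckij norm. Note that $[v,q]_I\ls\|(v,q)\|_{\dot\X(I)}$. To data $(f,g,h)$ we associate the functional
\[
\ell(\varphi)=\int_Df\cdot\varphi+\int_{\p D}h\cdot\varphi,\qquad\|\ell\|_*=\sup_{\varphi\in C_c^\infty(\overline D)}\frac{\ell(\varphi)}{\|\nabla\varphi\|}.
\]

\begin{lemma}\label{bil2}
In Setting I, with the notation of Lemma \ref{bil} and $|I|\le1$,
\[
\|(f,g,h)\|_\Y+\big\|\|\ell\|_*\big\|_{L^2(I)}\ls d_I(\xi)\,[v,q]_I,\qquad
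\|g_t\|_{H^{-1}}\ls\|\xi_t\|\,\|\nabla v\|_\infty+\big\||\nabla\xi|\,|v_t|\big\|.
\]
\end{lemma}

\begin{proof}
In two dimensions $\cof$ is linear, and $g_t=\dive\big((\cof\nabla v)^\top\xi_t+(\cof\nabla\xi)^\top v_t\big)$. The other terms in the $\Y$ norm are products in which $\nabla v$, or the trace of $q$, acts as a multiplier.

Next, $\ell(\varphi)=\int(\Sigma_{X'}-\Sigma_X):\nabla\varphi$. The viscous part is $\ls\|\nabla\xi\|\|\nabla v\|_\infty\|\nabla\varphi\|$. For the pressure part write $q=q_1+q_0$, where $q_1$ is the harmonic extension of the trace. Then $\|q_1\|_\infty\le\|q\|_{L^\infty(\p D)}$ and $\|\nabla q_0\|\le\|\nabla q\|$. We use Wente's inequality
\[
\Big|\int_{\R^2}f_1\det(\nabla f_2,\nabla f_3)\Big|\ls\|\nabla f_1\|\|\nabla f_2\|\|\nabla f_3\|,
\]
see \cite{CLMS}. Extending $q_0$ by zero and $\xi,\varphi$ evenly, we obtain
\begin{equation}\label{wente}
\Big|\int_Dq_0\cof\nabla\xi:\nabla\varphi\Big|\ls\|\nabla q_0\|\|\nabla\xi\|\|\nabla\varphi\|.
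\end{equation}
This proves the lemma.
\end{proof}

\section{Local existence near approximate solutions}\label{local}

We shall use the following identity several times. Let $h$ be tangent to the boundary, and let $\psi$ be a skew-symmetric matrix field. Then
\begin{equation}\label{lift}
\psi=\p_n\psi=0,\ \ \p_n^2\psi=h\otimes n-n\otimes h\ \text{ on the boundary}\ \Longrightarrow\ \dive\dive\psi=0,\ \ S(\dive\psi)n=h.
\end{equation}

\begin{lemma}\label{lin}
For each $K$ there is $\delta_0>0$ with the following property. If $|I|\le K$, $\|\nabla X\|_\M\le K$ and $\sup_I|\det\nabla X-1|_\A\le\delta_0$, then $L_X:\X_0\to\Y_0$ is an isomorphism, and $\|L_X^{-1}\|\le C(K)$.
\end{lemma}

\begin{proof}
\textbf{Step 1: $X$ independent of time, no conormal derivatives.} By \eqref{sob}, $\nabla X$ is uniformly H\"older continuous, and its derivatives along $\p D$ up to order four are bounded. Hence $X$ makes $D$ a flat manifold with uniformly $C^5$ boundary. By the second inequality in \eqref{sob}, the passage to its Euclidean charts preserves $H^1$ and $H^2$. Up to an operator of norm $O(\delta_0)$, $L_X$ is the usual Stokes operator with traction data on this manifold. We follow the scheme of \cite[Section 4]{Be}. It uses only local estimates and Hilbert space methods, so it is not affected by overlaps.

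First we remove $g$. Subtract $b=\nabla\phi$, where $\Delta\phi=g$ and $\phi=0$ on the boundary. Then $\|b_t\|\ls\|g_t\|_{H^{-1}}$, and local elliptic estimates give $\|b\|_{H^2}\ls\|g\|_{H^1}+\|b\|$.

Next we remove $h$. Its normal part is removed by an $H^1$ extension, which is added to the pressure. Its tangential part is removed by \eqref{lift}. Indeed, extend $h$ by zero in time, localize, and let $r$ be the distance to the boundary. In Fourier variables $(\tau,k)$ for time and the tangential coordinates, multiply the transform of $h\otimes n-n\otimes h$ by $\frac12r^2e^{-(1+|k|^2+i\tau)^{1/2}r}$. This lifting is causal, and by Plancherel's theorem it lies in $H^1_tH^1\cap L^2_tH^3$.

For $g=h=0$, the form $\frac12\int S(w):S(\varphi)$ on divergence free $H^1$ fields is closed, by the local Korn inequality. It defines a nonnegative self-adjoint operator $A$ on the space $L^2_\sigma$ of divergence free $L^2$ fields, whose orthogonal complement is $\nabla\dot H^1_0$. The spectral theorem gives a unique solution with $w_t,Aw\in L^2L^2$. Testing with gradients of Dirichlet potentials recovers the pressure in $L^2+\dot H^1_0$. The local $H^2\times H^1$ estimate for the stationary traction problem \cite{SS}, summed over unit balls, bounds $\nabla^2w$ and $\nabla\pi$. The trace $\pi=n\cdot S(w)n$ lies in $L^2H^{1/2}\cap H^{1/4}L^2$ by the parabolic trace theorem.

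\textbf{Step 2: conormal derivatives.} We apply Step 1 to $Z^\alpha(w,\pi)$, by induction on $|\alpha|\le m$ and with difference quotients along the flows of $\mathcal Z$. In a commutator term, $Z^\beta$ falls on a coefficient and at most $|\alpha|-\max(|\beta|,1)$ derivatives fall on $(w,\pi)$. If $|\beta|\le m-d$, the differentiated coefficient is a multiplier on $L^2$ and $H^1$. Otherwise $|\beta|>d$, and we use \eqref{sob} with $d$ additional derivatives on $(w,\pi)$. In both cases the term is controlled by the preceding stages of the induction. The commutators in the second equation are divergences, up to the $O(\kappa)$ term discussed in Section \ref{spaces}, so their time derivatives are controlled in the same way.

\textbf{Step 3: time dependence.} By Lemma \ref{bil}(1), $L_X$ is a small perturbation of $L_{X(t_0)}$ on every interval $(t_0,t_0+\delta)$, with $\delta=\delta(K)$. Solve on the first such interval, extend the solution in time by reflection, and subtract it. The remaining data vanish on the first interval, and we continue with the next one. Uniqueness follows interval by interval.
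\end{proof}

\begin{theorem}\label{exist}
Let $T\le K$ and $\|H_0\otimes H_0\|_{1,m}\le K$. There are $\vare_0,C>0$, depending only on $K$, such that the following hold on $(0,T)$.
\begin{enumerate}
\item If $\|(v',q')\|_\X\le K$, $\dive v'(0)=0$ and $\|N(v',q')\|_\Y\le\vare_0$, then there is a solution $(v,q)$ with $v(0)=v'(0)$ and
\begin{equation}\label{lip}
\|(v-v',q-q')\|_\X\le C\|N(v',q')\|_\Y .
\end{equation}
\item Estimate \eqref{lip} holds for every solution $(v,q)$ and every pair $(v',q')$ with the same initial velocity, if both have norm at most $K$. In particular, solutions are unique.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X'$ be the flow of $v'$. In (1), $\p_t\det\nabla X'$ is the second component of $N(v',q')$. So Lemma \ref{lin} applies to $X'$ when $\vare_0$ is small. The derivative $DN(v',q'):\X_0\to\Y_0$ is $L_{X'}$ plus a causal bounded operator acting on $\int_0^tw$. That operator is $O(\delta^{1/2})$ on intervals of length $\delta$, by Lemma \ref{bil}(2); the magnetic terms are estimated in the same way. Step 3 above shows that $DN(v',q')$ is invertible with a uniform bound. Since $N$ is a bounded polynomial map, the contraction principle proves (1).

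For (2), write $N(v,q)-N(v',q')$ as $L_X(v-v',q-q')+(L_X-L_{X'})(v',q')$ plus the magnetic difference, and argue in the same way.
\end{proof}

\begin{lemma}\label{reg}
Let $(v,q)\in\X(0,T)$ be a solution.
\begin{enumerate}
\item It extends to a longer time interval.
\item In Setting I, $v_t\in L^1(0,T;C_b(\overline D))$.
\item In Setting II, if $v(0)$ and $H_0$ are smooth, then $X|_{\p D}\in C([0,T];C^\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Extend $(v,q)$ by reflection. The residual of the extension on $(0,T+\delta)$ tends to zero as $\delta\to0$, and Theorem \ref{exist} applies.

(2) We use the parameter trick of \cite{An}. For $\lambda<1$ let $(v_\lambda,q_\lambda)(t)=\lambda(v,q)(\lambda t)$. Then $N(v_\lambda,q_\lambda)=((1-\lambda^{-1})\p_tv_\lambda,0,0)$. The pair $(v_\lambda+(1-\lambda)v,q_\lambda)$ has initial velocity $v(0)$ and residual $O(1-\lambda)$. By \eqref{lip}, $\|v_\lambda-v\|_{L^2H^{2,m}}=O(1-\lambda)$, so $tv_t\in L^2H^{2,m}$. Since $\|v_t\|_\infty\ls\|v_t\|_{0,m}^{3/4}\|v_t\|_{2,m}^{1/4}$, we get $t^{1/4}\|v_t\|_\infty\in L^2$. This gives (2).

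(3) Fix $\kappa$, and let $\phi_s$ be the flow of $Z\in\mathcal Z$. By the chain rule, $(v\circ\phi_s-v(0)\circ\phi_s+v(0),\,q\circ\phi_s)$ has residual $O(s)$. Hence \eqref{lip} gives $Z(v,q)\in\X$. The preceding results hold for all larger $m$, so we can iterate.
\end{proof}

On long time intervals we use the following consequence of Lemma \ref{lin}.

\begin{lemma}\label{high}
In Setting I, let $\det\nabla X=1$ and $\|\nabla X\|_{\M(I)}\le K$ for all $|I|\le2$. Let $\omega\in\{0,\frac54\}$. On any interval $(0,T)$, with a constant independent of $T$,
\[
\|(w,\pi)\|_{\dot\X,\omega}\ls\|L_X(w,\pi)\|_{\Y,\omega}+\|\nabla w(0)\|_{0,m}+\|\langle t\rangle^\omega\nabla w\|_{L^2L^2}+\|\langle t\rangle^\omega\nabla X_t\|_{L^2\A}\|w\|_{L^\infty L^2}.
\]
\end{lemma}

\begin{proof}
Put $t_0=0$. For $j\ge1$ choose $t_j\in I_{j-1}$ with $\|\nabla w(t_j)\|_{0,m}\le\|\nabla w\|_{L^2(I_{j-1};H^{0,m})}$. Let $\tilde w$ be the heat flow started at time $t_j$ from the even extension of $w(t_j)$. On $J=(t_j,j+1)\cap(0,T)$ we have $\|(\tilde w,0)\|_{\dot\X}\ls\|\nabla w(t_j)\|_{0,m}$. Therefore
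\[
\|L_X(\tilde w,0)\|_\Y\ls\|\nabla w(t_j)\|_{0,m}+\|\nabla X_t\|_{L^2(J;\A)}\|w(t_j)\|.
\]
Apply Lemma \ref{lin} to $(w-\tilde w,\pi)$, and sum the squares with their weights. Finally, absorb by means of $\|\nabla w\|_{0,m}\le\delta\|\nabla w\|_{1,m}+C_\delta\|\nabla w\|$.
\end{proof}

\section{Two model flows in the half-plane}\label{models}

We work in Setting I, and we identify maps that differ by a translation. Let $\T=\dot H^{1/2}\cap\dot H^{m+3/2}(\R;\R^2)$. This space contains the trace of every $Y$ with $\nabla Y\in H^{1,m}$. The harmonic extension $\E\gamma$ of $\gamma\in\T$ satisfies $\nabla\E\gamma\in H^{m+1}(D)$.

\subsection{Quasi-steady flow under strain}

Let $M=\diag(-1,1)$. Let $\mathcal U$ be the set of maps $\Phi=Fy+Y$ such that $F$ is a positive diagonal matrix, $\nabla Y\in H^{m+1}(D)$ and $\inf\det\nabla\Phi>0$. On the immersed domain $\Phi(D)$ we solve the steady Stokes system with zero traction. We seek the velocity and the pressure, pulled back to $D$, in the form $M\Phi+W$ and $2+P$.

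The stress of the pair $(Mx,2)$ is $\sigma_\infty=\diag(-4,0)$. With $a=\cof\nabla\Phi$ and $S_\Phi W=\nabla W(\nabla\Phi)^{-1}+(\nabla W(\nabla\Phi)^{-1})^\top$, the problem reads
\begin{equation}\label{stokes}
a:\nabla W=0,\qquad\int_D(S_\Phi W-PI)a:\nabla\varphi=-\int_D\sigma_\infty\cof\nabla Y:\nabla\varphi\quad\forall\varphi\in C_c^\infty(\overline D).
\end{equation}
Lemma \ref{korn} gives coercivity and the inf-sup condition, hence a unique solution with $\nabla W,P\in L^2$. Local elliptic regularity, with coefficients in the algebra $\R+H^{m+1}$, gives $\nabla W,P\in H^{m+1}$. The same holds for arbitrary $H^{m+1}$ data in \eqref{stokes}, and the operator depends smoothly on $\Phi$. Thus $W=W(\Phi)$ is smooth. As in \cite{EM},
\[
\p_s\Phi=M\Phi+W(\Phi)
\]
is then an ordinary differential equation on $\mathcal U$. We denote its local flow by $\SF_s$. It preserves $\det\nabla\Phi$, and $\SF_s(\id)=e^{sM}y$. Since the Stokes problem is Eulerian and scale invariant,
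\begin{equation}\label{equiv}
\SF_s(c\,\Phi\circ\Psi)=c\,\SF_s(\Phi)\circ\Psi
\end{equation}
for $c>0$ and every diffeomorphism $\Psi\in\mathcal U$ of $\overline D$.

We linearize at the flat solution. In the Eulerian variable $x_1$, the traction of $W$ is $-4\p_1Y_2\,e_1$. For Stokes flow in the half-plane, the traction equals $2|\p_1|$ applied to the boundary velocity; this follows from \eqref{goursat} below. Hence, uniformly for $s$ in a compact interval,
\begin{equation}\label{linear}
e^s\SF_s(\id+\E\gamma)|_{\p D}=\id+e^{s\Lambda}\gamma+O(\|\gamma\|_\T^2),\qquad\Lambda\gamma=(-2|\p_1|^{-1}\p_1\gamma_2,\ 2\gamma_2).
\end{equation}
Note that $\Lambda^2=2\Lambda$, and that $\Lambda\gamma=0$ if $\gamma_2=0$.

We now identify $\R^2$ with $\mathbb C$ and write $z=y_1+iy_2$.

\begin{lemma}\label{explicit}
There are $s_1>0$ and functions $G_s$, $s\le s_1$, holomorphic near $\overline D$, such that the maps $f_s=e^{-s}(z+G_s)\in\mathcal U$ have the following properties.
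\begin{enumerate}
\item For $s'<s\le s_1$, $\SF_{s-s'}(f_{s'})$ exists and equals $f_s\circ\Psi$, where $\Psi$ is a diffeomorphism of $\overline D$ fixing $\p D$ pointwise.
\item $e^{-2s}G_s$ converges in $\T$ to a limit $G^0$ as $s\to-\infty$.
\item $f_{s_1}$ overlaps.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $c$ be a large constant, put $\beta=\frac14(c-i)^{-2}$, and set
\[
G(z)=\frac b{z-c-i}+\frac{\bar b}{z+c-i},\qquad b=re^{i\theta},\quad0<r\le4c.
\]
We determine $b=b(s)$ by the relation
\begin{equation}\label{cons}
\bar b\,\big(1+G'(c-i)\big)=\bar b+\tfrac14|b|^2-\beta\bar b^2=e^{2s}.
\end{equation}
Its imaginary part is $\sin\theta=-r\operatorname{Im}(\beta e^{-2i\theta})$. Since $r|\beta|\le1/c$, this equation has a smooth solution $\theta(r)=O(r/c^2)$, with $\theta'=O(c^{-2})$. The real part of the middle expression in \eqref{cons} is then strictly increasing in $r$, and it equals $r+O(r^2)$ near $0$. So $b(s)$ is defined up to the time $s_1$ at which $r=4c$. Moreover $b=e^{2s}+O(e^{4s})$ as $s\to-\infty$, which gives (2).

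Suppose that $1+G'(z)=0$ with $\operatorname{Im}z\le0$. By symmetry we may assume $\operatorname{Re}z\ge0$. Then $|\bar b/(z+c-i)^2|\le4/c$, so $(z-c-i)^2=r(1+O(1/c))$. This forces $|\operatorname{Im}(z-i)|=O(c^{-1/2})$, which is impossible. Thus $f_s\in\mathcal U$.

Let $r=4c$ and $c\to\infty$. The functions $c^{-1}(\id+G)(\pm c+z)$ converge locally uniformly in $D$ to $\pm1+4/(z-i)$. These limits take the value $2i$ at $z=(\mp4-3i)/5\in D$. Hurwitz's theorem gives (3) for large $c$.

For (1) we use the Goursat representation. If $\phi,\psi$ are holomorphic in the physical variable $x$, then
\begin{equation}\label{goursat}
u=-\phi+x\overline{\phi'}+\overline\psi,\qquad p=4\operatorname{Re}\phi',\qquad(S(u)-pI)n=-2i\frac d{dl}\big(\phi+x\overline{\phi'}+\overline\psi\big),
\end{equation}
and $(u,p)$ solves the Stokes system. Here $l$ is arclength, oriented so that $n=i\,dx/dl$. Put $f^*(z)=\overline{f(\bar z)}$, and define
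\[
\phi\circ f=-\tfrac12\p_sf,\qquad\psi\circ f=\frac{\p_s(f^*f')}{2f'}.
\]
The only poles of $f^*f'$ in $D$ are simple poles at $\pm c-i$. By \eqref{cons} both residues equal $1$ for all $s$. Hence $\psi$ is holomorphic.

On $\p D$ we have $f^*=\bar f$, so $\phi+x\overline{\phi'}+\overline\psi=0$ there. Consequently the traction vanishes, and $u=-2\phi=\p_sf$ on $\p D$. At infinity $u=-\bar x+O(|z|^{-1})$ and $p=2+O(|z|^{-2})$, and each derivative gains a factor $|z|^{-1}$. So $u\circ f=Mf+W(f)$.

Finally, the vector field $(\nabla f)^{-1}(u\circ f-\p_sf)$ vanishes on $\p D$. It equals $(0,2y_2)+O(|z|^{-1})$, with the same gain under differentiation. Its flow is the required $\Psi\in\mathcal U$.
\end{proof}

\begin{proposition}\label{cone}
There is $\vartheta>0$ with the following property. If the integer $n$ is large and $\|e^{2n}\gamma-G^0\|_\T\le\vartheta$, then $\SF_s(\id+\E\gamma)$ exists for $-1\le s\le n+s_1$ and overlaps at $s=n+s_1$.
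\end{proposition}

\begin{proof}
For small $\gamma$ define $\mathcal R\gamma=e\,\SF_1(\id+\E\gamma)|_{\p D}-\id$. The maps $e\,\SF_1(\id+\E\gamma)\circ\diag(1,e^{-2})$ and $\id+\E\mathcal R\gamma$ are close to the identity and have the same trace. So they differ by a diffeomorphism of $\overline D$. By \eqref{equiv}, as long as the iterates remain small, $\SF_j(\id+\E\gamma)$ is a reparametrization of $e^{-j}(\id+\E\mathcal R^j\gamma)$. By Lemma \ref{explicit}, $\mathcal RG_{-j}=G_{1-j}$ for large $j$.

Since $\Lambda/2$ is a projection, $\T$ has an equivalent norm in which $\|e^\Lambda\|\le e^2$. In this norm, by \eqref{linear} and the smoothness of $\mathcal R$,
\[
\|\mathcal R\gamma-\mathcal R\gamma'\|\le\big(e^2+C\|\gamma\|+C\|\gamma'\|\big)\|\gamma-\gamma'\|
\]
near $0$. Fix a large integer $n_0$. For $0\le j\le n-n_0$ put $\epsilon_j=e^{2(n-j)}\|\mathcal R^j\gamma-G_{j-n}\|$. Then $\epsilon_0\le C\vartheta$ for large $n$. While $\epsilon_j\le1$, we have $\epsilon_{j+1}\le(1+Ce^{-2(n-j)})\epsilon_j$. The product of these factors is bounded. Hence $\epsilon_j\le C\vartheta$ for all such $j$, if $\vartheta$ is small.

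Thus $\mathcal R^{n-n_0}\gamma$ is within $C\vartheta$ of $G_{-n_0}$. The flow of $\id+\E G_{-n_0}$ overlaps at time $n_0+s_1$, and continuous dependence completes the proof. Existence for $-1\le s\le0$ holds because $\gamma$ is small.
\end{proof}

\subsection{Flows that come to rest}

Let $\X_\infty$ be the space of pairs $(V,Q)$ that lie in $\X(0,T)$ for all $T$ and satisfy $\|(V,Q)\|_{\dot\X,5/4}<\infty$. Put $\zeta(t)=\int_0^tV$. The limit $V(\infty)$ exists in $H^{0,m}$ and has zero gradient, so it vanishes. By the Cauchy--Schwarz inequality,
\begin{equation}\label{decay}
\sum_j\langle j\rangle^{1/2}\|(V,Q)\|_{\dot\X(I_j)}+\sup_t\,\langle t\rangle^{3/4}\|V(t)\|_{0,m}\ls\|(V,Q)\|_{\dot\X,5/4}.
\end{equation}
In particular $\nabla\zeta(t)$ converges in $H^{1,m}$ to a limit $\nabla\zeta_\infty$.

\begin{proposition}\label{rest}
There is a dense set of $\gamma^0\in\T$ with the following property. For all small $\eta>0$ there is a solution $(V,Q)\in\X_\infty$ of norm $O(\eta)$ such that $\zeta_\infty|_{\p D}=\eta\gamma^0+O(\eta^2)$ in $\T$.
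\end{proposition}

\begin{proof}
Let $A$ be the Stokes operator of $D$, as in Lemma \ref{lin}. It commutes with $\p_1$. By Lemma \ref{korn}, $\|A^{1/2}\varphi\|\simeq\|\nabla\varphi\|$, so $A$ is injective.

We first construct a bounded right inverse $\mathcal G$ of $L_\id$ with values in $\X_\infty$. The data satisfy $g(0)=0$ and carry the norm $\|(f,g,h)\|_{\Y,5/4}+\|\langle t\rangle^{5/4}\|\ell\|_*\|_{L^2}$. Let $b=\nabla\phi$, where $\Delta\phi=g$ and $\phi|_{\p D}=0$. Then $\|\nabla b\|\ls\|g\|$ and $b_t\perp L^2_\sigma$. If $L_\id(w,\pi)=(f,g,h)$, then $w'=w-b$ satisfies
\[
w'_t+Aw'=A^{1/2}\mathsf f,\qquad\|\mathsf f\|\ls\|\ell\|_*+\|g\|.
\]
We choose the initial value
\[
w(0)=-\mathbf 1_{[0,1]}(A)A^{1/2}\int_0^\infty\mathsf f\,dt.
\]
It lies in $H^{1,m}$, because $\p_1$ is bounded on bounded spectral subspaces. A solution with this initial value exists on every finite interval, by Lemma \ref{lin} after subtracting a heat extension.

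At the spectral value $\lambda$, the map $\mathsf f\mapsto A^{1/2}w'$ has the kernel
\[
\lambda\big(e^{-\lambda(t-t')}\mathbf 1_{t'<t}-e^{-\lambda t}\mathbf 1_{\lambda\le1}\big).
\]
For $\lambda>1$ it is uniformly bounded on $L^2(\langle t\rangle^{5/2}dt)$, by Young's inequality. For $\lambda\le1$ the kernel is $O(\langle t'\rangle/\langle t\rangle^2)$ when $t'<t/2$. When $t'\ge t/2$ it is bounded by $\lambda e^{-\lambda(t-t')}\mathbf 1_{t'<t}+C/\langle t\rangle$. Since $\frac12<\frac54<\frac32$, the inequalities of Hardy and Young again give a uniform bound. Thus $\|\langle t\rangle^{5/4}\nabla w\|_{L^2L^2}$ is controlled by the data, and Lemma \ref{high} gives the remaining estimates for $\mathcal G$.

Next, a smooth $\gamma\in\T$ with compact spectrum away from $0$ is the trace of a divergence free field in $H^\infty(D)$. The images $W$ of this field under $\mathbf 1_{[\delta,1/\delta]}(A)$ converge to it in $H^{1,m+1}$ as $\delta\to0$. Hence the traces $\gamma^0$ of such $W$ are dense in $\T$. The Stokes flow $V_1=e^{-tA}AW$, with its pressure $Q_1$, lies in $\X_\infty$ and satisfies $\int_0^\infty V_1=W$.

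Finally we solve
\[
(V,Q)=\eta(V_1,Q_1)-\mathcal G\big[(L_{\id+\zeta}-L_\id)(V,Q)\big].
\]
By Lemma \ref{bil2} and \eqref{decay}, the last term is a bounded polynomial map on $\X_\infty$ with no constant or linear part. The contraction principle gives $(V,Q)=\eta(V_1,Q_1)+O(\eta^2)$.
\end{proof}

\section{Stability estimates}\label{stab}

Let $(v^0,q^0)$ be any solution in Setting I on $(0,T)$, with flow $X^0$. Put $F(t)=\nabla X^0(t,0)$. In this section a dot denotes $d/dt$.

Write $F=RU$, where $R$ is a rotation and $U$ is upper triangular with positive diagonal. The tangential stress vanishes at the boundary point $0$. So the symmetric part of $\dot UU^{-1}$ is diagonal, and hence so is $U$. Together with $\det F=1$ and the normal stress condition, this gives
\begin{equation}\label{strain}
F(t)=R(t)e^{s(t)M},\qquad q^0(t,0)=2\dot s(t),\qquad s(t)=-\log|\p_1X^0(t,0)|,
\end{equation}
with $R,s\in H^1(0,T)$. We call $s$ the \emph{compression} of the solution.

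Let $(V,Q)\in\X_\infty$ be a small solution. Let $\gamma$ be the trace of $\zeta_\infty$, and put $\Phi_0=\id+\E\gamma$. Assume that $\SF_s(\Phi_0)$ exists for all $s\in s([0,T])$. The map $\Psi_0=\Phi_0^{-1}\circ(\id+\zeta_\infty)$ is a diffeomorphism of $\overline D$ fixing $\p D$. Define
\[
B(t)=R(t)\,\SF_{s(t)}(\Phi_0)\circ\Psi_0=F(t)y+\zeta_\infty+Y(t),\qquad Y(0)=0.
\]

If $\Psi$ is bi-Lipschitz and $\nabla\Psi-I\in H^{1,m}$, then composition with $\Psi$ maps $H^{m+1}$ boundedly into $H^{1,m}$. Indeed, in each term of the chain rule either all derivatives of $\Psi$ are bounded, or one of them lies in $L^2$ and all other factors are bounded. Therefore $\nabla\dot Y\in L^2(0,T;H^{1,m})$.

Rigid rotations carry no stress. So for some $P\in L^2(0,T;H^{1,m})$,
\begin{equation}\label{Beq}
\det\nabla B=1,\qquad\dive\Sigma_B(\dot B,2\dot s+P)=0,\qquad\Sigma_B(\dot B,2\dot s+P)n=0.
\end{equation}

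\begin{theorem}\label{glue}
If $\kappa$ is small and $T_\kappa=T/\kappa^2$ is an integer, then the solution with initial velocity $v^0(0)+\kappa^{-1}V(0,\cdot/\kappa)$ exists on $(0,T)$. As $\kappa\to0$, its flow $X^\kappa$ satisfies
\begin{equation}\label{conv}
\nabla X^\kappa(t,\kappa y)-\nabla B(t,y)-\nabla\big(\zeta(t/\kappa^2,y)-\zeta_\infty(y)\big)\to0,
\end{equation}
uniformly in $t\in[0,T]$ and locally uniformly in $y\in\overline D$.
\end{theorem}

\begin{proof}
We work in the variables $\tau=t/\kappa^2\in(0,T_\kappa)$ and $y$. Let $(X^b,v^b,q^b)$ be the image of $(X^0,v^0,q^0)$ under \eqref{scale}.

\textbf{Step 1: the approximate solution.} Fix a small $\delta>0$. Choose $\dot Y_\delta,P_\delta\in C_c^\infty((0,T)\times\overline D)$ with
\[
\|\nabla(\dot Y_\delta-\dot Y)\|_{L^2H^{1,m}}+\|P_\delta-P\|_{L^2H^{1,m}}\le\delta,
\]
and put $Y_\delta=\int_0^t\dot Y_\delta$ and $\beta=\zeta_\infty+Y_\delta$. Define the slow part and the full approximation by
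\begin{align*}
X^\slo&=X^b+\beta(\kappa^2\tau),&v^\slo&=v^b+\kappa^2\dot Y_\delta,&q^\slo&=q^b+\kappa^2P_\delta,\\
X^\ap&=X^\slo+\zeta(\tau)-\zeta_\infty,&v^\ap&=v^\slo+V,&q^\ap&=q^\slo+Q.
\end{align*}
Then $X^\ap=\id+\int_0^\tau v^\ap$, and $v^\ap(0)$ is exactly the rescaled initial velocity. Below, $o(\cdot)$ refers to $\kappa\to0$ with $\delta$ fixed. Implicit constants do not depend on $\delta$ once $\kappa\le\kappa(\delta)$.

For $\kappa\le1$ we have
\[
|f(\kappa\cdot)|_\A\ls\|f\|_{1,m},\qquad\|\kappa f(\kappa\cdot)\|_{0,m}\le\|f\|_{0,m},\qquad\|h(\kappa\cdot)\|_{\mathcal B^l}\ls\|h\|_{H^l}.
\]
Hence each $L^2_\tau$ norm in $\rho_j:=[v^\slo,q^\slo]_{I_j}$ is taken of a function bounded by $\kappa^2$ times an $L^2$ function of $t$. The $H^{1/4}_\tau$ seminorms have total size $O_\delta(\kappa^{3/2})$. Put $\rho_j'=\int_{I_j}\|v^\slo_\tau\|_\infty d\tau$. Lemma \ref{reg}(2) and the absolute continuity of the integral give
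\begin{equation}\label{rho}
\sum_j\rho_j^2\ls\kappa^2,\qquad\sum_j\rho_j'\ls\kappa,\qquad\max_j(\rho_j+\rho_j')=o(\kappa).
\end{equation}

\textbf{Step 2: the residual.} On an interval $(0,\tau)$ define
\[
\|(f,g,h)\|_{\mathbb D}=\|(f,g,h)\|_\Y+\|g_\tau\|_{L^1H^{-1}}+\inf_{\ell=\ell_1+\ell_2}\Big(\big\|\|\ell_1\|_*\big\|_{L^2}+\|\ell_2\|_{L^1L^2}\Big).
\]
We claim that on $(0,T_\kappa)$,
\begin{equation}\label{res}
r:=\|N(v^\ap,q^\ap)\|_{\mathbb D}\le\kappa\,(C\delta+o(1)).
\end{equation}
Since $(v^b,q^b)$ and $(V,Q)$ are solutions, $N(v^\ap,q^\ap)=N_1+N_2+N_3$, where
\begin{gather*}
N_1=L_{X^\slo}(v^\slo,q^\slo)-L_{X^b}(v^b,q^b),\\
N_2=(L_{X^\ap}-L_{X^\slo})(v^\slo,q^\slo),\qquad N_3=(L_{X^\ap}-L_{\id+\zeta})(V,Q).
\end{gather*}

\emph{Estimate for $N_2$.} Let $d_j=d_{I_j}(\zeta-\zeta_\infty)$ and $V_j=\|V\|_{L^\infty(I_j;H^{0,m})}$. By \eqref{decay}, $d_j\to0$ and $(V_j)\in\ell^2$. Lemma \ref{bil2} and \eqref{rho} give
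\[
\|N_2\|_{\mathbb D}\ls\Big(\sum d_j^2\rho_j^2\Big)^{1/2}+\sum(V_j\rho_j+d_j\rho_j')=o(\kappa).
\]

\emph{Estimate for $N_3$.} The two flows differ by $\xi=\int_0^\tau v^\slo$. So $\|\nabla\xi\|_{\M(I_j)}\ls\sum_{i\le j}\rho_i$. This sum is $O(\kappa\langle j\rangle^{1/2})$, and it is $o(\kappa)$ for each fixed $j$.

To estimate $\ell$, split $Q=Q_1+Q_0$, where $Q_1\in L^2H^{1,m}$ extends the trace of $Q$. The force $\cof\nabla\xi\,\nabla Q_0$ is put in $\ell_2$. The remaining terms come from a stress in $L^2L^2$ and are put in $\ell_1$. By Lemma \ref{bil}, \eqref{decay} and dominated convergence,
\[
\|N_3\|_{\mathbb D}\ls\sum_j\Big(\|(V,Q)\|_{\dot\X(I_j)}\sum_{i\le j}\rho_i+V_j\rho_j\Big)=o(\kappa).
\]

\emph{Estimate for $N_1$: momentum and traction.} The inertia term $\kappa^4\ddot Y_\delta$ is $O_\delta(\kappa^2)$ in $L^2_\tau H^{0,m}\cap L^1_\tau L^2$. Split $q^0=q_1+q_0$ in the same way as $Q$. Then
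\[
\Sigma_{X^\slo}(v^\slo,q^\slo)-\Sigma_{X^b}(v^b,q^b)=\kappa^2\big(\Pi_\kappa-q_0(t,\kappa y)\cof\nabla\beta\big).
\]
Here $\Pi_\kappa$ is a polynomial in $(\nabla X^0,\nabla v^0,q_1)(t,\kappa y)$ and $(\nabla\beta,\nabla\dot Y_\delta,P_\delta)(t,y)$. Each monomial contains a factor from the second group, and at most one factor that is only square integrable in $t$.

For $f,\varphi\in H^{1,m}$ we have $\|(f(\kappa\cdot)-f(0))\varphi\|_{1,m}\to0$. Indeed, this quantity is $\ls\|f\|_{1,m}\|\varphi\|_{1,m}$, and the claim is clear for test functions. By dominated convergence, $\Pi_\kappa$ converges in $L^2_tH^{1,m}$. The limit is within $C\delta$ of
\[
\Pi=\Sigma_B(\dot B,2\dot s+P)-\Sigma_{Fy}(\dot Fy,2\dot s).
\]
By \eqref{strain} and \eqref{Beq}, $\dive\Pi=0$ and $\Pi n=0$.

The term containing $q_0$ has no boundary contribution. Its force is bounded in $H^{0,m}$, and by \eqref{wente} in $\|\cdot\|_*$, by $C\|\nabla\beta\|_{1,m}\|\nabla q_0\|_{0,m}$. Both norms tend to zero when $\beta$ and $q_0$ are test functions, since $q_0$ vanishes on $\p D$. By density they tend to zero in $L^2_t$ in general.

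Passing from $L^2_t$ to $L^2_\tau$ multiplies norms by $\kappa^{-1}$. So these terms contribute $\kappa(C\delta+o(1))$. Finally, the trace of $\Pi_\kappa$ is bounded in $H^{1/4}_tH^m(\R)$, so the $H^{1/4}_\tau$ seminorm of the traction is $O_\delta(\kappa^{3/2})$.

\emph{Estimate for $N_1$: divergence.} The second component of $N_1$ is
\[
g=\cof\nabla\beta:\nabla v^b+\kappa^2\cof\nabla X^\slo:\nabla\dot Y_\delta .
\]
As above, $\kappa^{-2}g$ converges in $L^2_tH^{1,m}$ to a limit within $C\delta$ of $\p_t\det\nabla B=0$. Moreover
\[
g_\tau=\cof\nabla\beta:\nabla v^b_\tau+\dive\Big(\kappa^2\cof(\nabla v^b+\nabla v^\slo)^\top\dot Y_\delta+\kappa^4(\cof\nabla X^\slo)^\top\ddot Y_\delta\Big).
\]
The last term is $O_\delta(\kappa^2)$ in $L^2H^{-1,m}\cap L^1H^{-1}$. For the first term recall that $v^b_\tau=\kappa^3v^0_t(t,\kappa y)$. Its $L^2H^{-1,m}$ norm is
\[
\ls\kappa\,\big\|(\cof\nabla\beta)^\top\kappa v^0_t(t,\kappa\cdot)\big\|_{L^2_tH^{0,m}}.
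\]
This is $\ls\kappa\|v_t^0\|_{L^2H^{0,m}}$, and it is $O(\kappa^2)$ if $v^0_t$ is replaced by a test function. Hence it is $o(\kappa)$. Subtracting a constant from $v^b_\tau$, we bound the $L^1H^{-1}$ norm of the first term by
\[
C\kappa\int_0^T\big\||\nabla\beta|\,|v^0_t(t,\kappa\cdot)-v^0_t(t,0)|\big\|\,dt=o(\kappa),
\]
using Lemma \ref{reg}(2) and dominated convergence. This proves \eqref{res}.

\textbf{Step 3: an estimate on long intervals.} The pair $(v^\ap,q^\ap)$ is uniformly bounded in $\X(0,j_0)$ for each fixed $j_0$. So by Theorem \ref{exist}, for small $\kappa$ the exact solution $(v,q)$ exists on $(0,j_0)$. Let $X$ be its flow, and put
\[
(w,\pi)=(v-v^\ap,q-q^\ap),\qquad\xi=\int_0^\tau w,\qquad E(\tau)=\|(w,\pi)\|_{\dot\X(0,\tau)}+\|w\|_{L^\infty(0,\tau;L^2)}.
\]
Theorem \ref{exist} also gives $E(\tau)\le C(j_0)r$ for $\tau\le j_0$.

Consider an interval $(0,\tau)\subset(0,T_\kappa)$ on which the solution exists and $E\le\kappa$. Then $\|\nabla w\|_{L^1H^{1,m}}\le\sqrt T$. Hence
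\[
\|\nabla(X-X^b)\|_{L^\infty H^{1,m}}+\|(\nabla v,\nabla v^b)\|_{L^1L^\infty}+\|\nabla v\|_{L^2\A}\le K,
\]
with $K$ independent of $\kappa$ and $\delta$. We have
\begin{equation}\label{diff}
L_X(w,\pi)=(f,g,h):=-N(v^\ap,q^\ap)-(L_X-L_{X^\ap})(v^\ap,q^\ap),\qquad g(0)=0.
\end{equation}

Lemma \ref{corr} provides a field $b$ with $\cof\nabla X:\nabla b=g$ and $b(0)=0$. Since $\kappa\sqrt{T_\kappa}=\sqrt T$, it satisfies
\[
\|b_\tau\|_{L^1L^2}+\|\nabla b\|_{L^2L^2}\ls\|g\|_{L^2L^2}+\|g_\tau\|_{L^1H^{-1}}.
\]
Test \eqref{diff} with $w'=w-b$. The pressure drops out, and
\[
\tfrac12\tfrac d{d\tau}\|w'\|^2+\tfrac12\|S_Xw'\|^2=\ell(w')-\int b_\tau\cdot w'-\tfrac12\int S_Xb:S_Xw'.
\]
With Lemma \ref{korn}, this bounds $\|w\|_{L^\infty L^2}+\|\nabla w\|_{L^2L^2}$ by $C\|(f,g,h)\|_{\mathbb D}$. Lemma \ref{high} with $\omega=0$ then yields
\begin{equation}\label{long}
E(\tau)\le C\|(f,g,h)\|_{\mathbb D}.
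\end{equation}

\textbf{Step 4: Gronwall's inequality.} Let $E_j=E(\min(j+1,\tau))$. On $I_j\cap(0,\tau)$ we have $d_I(\xi)\ls\langle j\rangle^{1/2}E_j$. Apply Lemma \ref{bil2} to the last term of \eqref{diff}. In its second estimate use
\[
\big\||\nabla\xi||v^\ap_\tau|\big\|\le\|\nabla\xi\|\,\|v^\slo_\tau\|_\infty+\|\nabla\xi\|_\infty\|V_\tau\|.
\]
With $\nu_j=[v^\ap,q^\ap]_{I_j}+\langle j\rangle^{1/2}\big(\rho_j'+\|V_\tau\|_{L^2(I_j;L^2)}\big)$, estimate \eqref{long} becomes
\[
E(\tau)\ls r+\Big(\sum_j\langle j\rangle[v^\ap,q^\ap]_{I_j}^2E_j^2\Big)^{1/2}+\sum_j\nu_jE_j .
\]
Put $\mu_j=\langle j\rangle[v^\ap,q^\ap]^2_{I_j}+\nu_j$. By \eqref{decay}, \eqref{rho} and $j<T/\kappa^2$, we have $\sum_j\mu_j\ls1$. So the Cauchy--Schwarz inequality gives
\[
E(\tau)^2\le C_1r^2+C_1\sum_{j<\tau}\mu_jE_j^2.
\]
Again by \eqref{decay} and \eqref{rho}, there is $j_0$, independent of $\delta$, such that $C_1\mu_j\le\frac12$ for $j\ge j_0$ and small $\kappa$. We absorb the last term of the sum and use $E_j\le C(j_0)r$ for $j<j_0$. The discrete Gronwall inequality then gives
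\[
E(\tau)\le Cr\le\kappa(C\delta+o(1)).
\]
For small $\delta$, and then small $\kappa$, the right side is below $\kappa/2$. By the continuity of $E$ and Lemma \ref{reg}(1), the solution exists on $(0,T_\kappa)$ and obeys this bound. Thus
\[
\|\nabla\xi\|_{L^\infty H^{1,m}}\le\sqrt{T_\kappa}\,E(T_\kappa)\le C\delta+o(1).
\]
The solution does not depend on $\delta$, and $\nabla X^0(t,\kappa y)\to F(t)$ uniformly in $t$ and locally uniformly in $y$. This proves \eqref{conv}.
\end{proof}

\section{Existence of splash singularity}\label{splash}

\subsection{The half-plane}

\begin{proposition}\label{compress}
For all $s_*>0$ and $\vare>0$ there is a solution in Setting I, on some interval $(0,T)$, such that $\|v(0)\|<\vare$, $s(T)=s_*$ and $-1\le s\le s_*$ on $[0,T]$.
\end{proposition}

\begin{proof}
Take a Schwartz function $\phi$ with $\phi'(0)=-1$. Since $\Lambda(\phi,0)=0$, we can choose $\gamma^0$ in Proposition \ref{rest} so close to $(\phi,0)$ that
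\[
\p_1(e^{s\Lambda}\gamma^0)_1(0)\le-\tfrac34\qquad\text{for }-1\le s\le s_*.
\]
Let $(V,Q)$ be the corresponding solution, and let $\gamma$ be the trace of $\zeta_\infty$. For small $\eta$, \eqref{linear} shows that $\SF_s(\id+\E\gamma)$ exists on $[-1,s_*]$ and that
\[
s+\tfrac\eta2\le-\log|\p_1\SF_s(\id+\E\gamma)(0)|\le s+C\eta .
\]
We also have $\|V(0)\|+\sup_t\|\nabla\zeta(t)\|_\infty\le C\eta$. Here $C$ and the admissible range of $\eta$ depend only on $s_*$ and $\gamma^0$.

Suppose that a solution on $(0,T)$ has compression $s(t)\in(-1,s_*)$ for all $t\in[0,T]$. Insert $(V,Q)$ by Theorem \ref{glue}, and let $s^\kappa$ be the new compression. Choose $t_0\in(0,T)$ so that $|s|\le\eta$ on $[0,t_0]$. For small $\kappa$, \eqref{conv} at $y=0$ gives
\[
|s^\kappa|\le C\eta<1\ \text{ on }[0,t_0],\qquad s^\kappa\ge s+\eta/3\ \text{ on }[t_0,T].
\]
Since $\kappa^{-1}V(0,\cdot/\kappa)$ tends weakly to zero in $L^2$, the square of the initial $L^2$ norm increases by at most $2C^2\eta^2$ when $\kappa$ is small.

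Start from the zero solution on $(0,1)$ and repeat this step. After at most $3s_*/\eta+1$ steps the compression reaches $s_*$, and we stop the solution at the first time when it does. The squared initial norm is at most $2C^2\eta^2(3s_*/\eta+1)$, which is less than $\vare^2$ for small $\eta$.
\end{proof}

\begin{theorem}\label{halfplane}
For every $\vare>0$ there is a solution in Setting I, on some interval $(0,T)$, such that $\|v(0)\|<\vare$ and $X(T)$ overlaps.
\end{theorem}

\begin{proof}
In Proposition \ref{rest} choose $\gamma^0$ within $\vartheta/2$ of $G^0$, and take $\eta=e^{-2n}$. For large $n$ we have $\|V(0)\|<\vare/2$, and the trace of $\zeta_\infty$ satisfies the hypothesis of Proposition \ref{cone}. Proposition \ref{compress} gives a solution with initial norm below $\vare/2$ whose compression stays in $[-1,n+s_1]$ and ends at $n+s_1$. Insert $(V,Q)$ into it by Theorem \ref{glue}. The map $B(T)$ overlaps. By \eqref{conv}, so does $X^\kappa(T)$ for small $\kappa$.
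\end{proof}

\subsection{An arbitrary domain}

\begin{proof}[Proof of Theorem \ref{main}]
Let $(\hat v,\hat q)$, with flow $\hat X$, be a solution on $(0,T)$ given by Theorem \ref{halfplane}. We choose $\|\hat v(0)\|$ small in terms of $\vare$ and $\Gamma$.

By cutting off and mollifying, we find smooth $(\bar v,\bar q)$, with compact support in $[0,T]\times\{y_2\le0\}$, within $\delta$ of $(\hat v,\hat q)$ in $\X$. We may arrange $\dive\bar v(0)=0$ by first approximating the stream function of $\hat v(0)$. Then $\|N(\bar v,\bar q)\|_\Y\le C\delta$.

\textbf{Step 1: lifting.} We pass to Setting II, where the magnetic field is $\kappa H_0(\kappa y)$. Let $j(x_1,x_2,\sigma)\,dx_1dx_2d\sigma$ be the volume element in the tubular coordinates. On $\Gamma$ we have $j=1$, and the vectors $e_i(\sigma)=\p_i\Theta$, $i=1,2$, are orthonormal and normal to $\Gamma$. At the point $\kappa^{-1}\Theta(\kappa y_1,\kappa y_2,\sigma)$ define
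\[
v^\sharp=j^{-1}\big(\bar v_1(t,y_1,y_2)\,\p_1\Theta+\bar v_2(t,y_1,y_2)\,\p_2\Theta\big),\qquad q^\sharp=\bar q(t,y_1,y_2),
\]
and extend by zero. Then $\dive v^\sharp(0)=0$ exactly.

Use the frame formed by $e_1$, $e_2$ and the tangent space of $\Gamma$, and let $\bar X$ be the flow of $\bar v$. Up to errors $O_\delta(\kappa)$,
\[
\nabla X^\sharp=\diag(\nabla\bar X,I),\qquad\Sigma_{X^\sharp}(v^\sharp,q^\sharp)=\diag\big(\Sigma_{\bar X}(\bar v,\bar q),\ -\bar q\det\nabla\bar X\,I\big).
\]
Differentiation of the frame, or along $\Gamma$, by $\nabla$ produces a factor $\kappa$. So $L_{X^\sharp}(v^\sharp,q^\sharp)$ is the lift of $N(\bar v,\bar q)$ up to $O_\delta(\kappa)$.

These error bounds persist under $\nabla$, $\p_t$ and $\mathcal Z$, because the fields $\theta\p_{\sigma_j}$ annihilate $y_1$ and $y_2$ near $\Gamma$. The errors are supported where $(y_1,y_2)$ is bounded. This set has bounded normalized measure, and on it Poincar\'e's inequality bounds the $H^{-1}$ norm by the $L^2$ norm. Hence, with $C$ independent of $\delta$,
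\[
\|(v^\sharp,q^\sharp)\|_\X\le C+o(1),\qquad\|L_{X^\sharp}(v^\sharp,q^\sharp)\|_\Y\le C\delta+o(1)\qquad(\kappa\to0).
\]

\textbf{Step 2: the given data.} By the choice of $k$, $u_*,H_0\in C^{m+2}(\overline\Omega_0)$. The field $v^*=\kappa u_*(\kappa y)$ satisfies
\[
\|v^*\|_{0,m}\ls1,\qquad\|\nabla v^*\|_{1,m}+\sum_{|\alpha|\le m}\|Z^\alpha v^*\|_\infty\ls\kappa.
\]
The rescaled tensor $H_0\otimes H_0$ has $H^{1,m}$ norm $O(\kappa)$. So adding $v^*$ to $v^\sharp$ and including the magnetic terms changes the residual by $O(\kappa)$. Here we use Lemma \ref{bil}. For the new term $\dive(a_t^\top v^*)$ in $g_t$ we use the $L^\infty$ bounds on $Z^\alpha v^*$.

\textbf{Step 3: compatibility.} Fix $\kappa$, and let $h=-[S(v^\sharp(0))n]_{\tan}$. Extend $h$ and $n$ constantly along normals, and let $r$ be the distance to $\p D$. Choose $\chi\in C_c^\infty(\R)$ with $\chi(0)=\chi'(0)=0$ and $\chi''(0)=1$. Put
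\[
v^\flat=e^{-t/\lambda^2}\dive\big(\lambda^2\chi(r/\lambda)(h\otimes n-n\otimes h)\big).
\]
By \eqref{lift}, the field $v^\sharp(0)+v^\flat(0)$ is divergence free and has zero tangential stress. Since $Zr=O(r)$, direct computation gives $\|(v^\flat,0)\|_\X=O(\lambda^{1/2})$ for fixed $\kappa$ and $\delta$.

\textbf{Step 4: the solution.} Choose $\delta$, then $\kappa$, then $\lambda$ small. Theorem \ref{exist} applies to $(v^*+v^\sharp+v^\flat,q^\sharp)$, with $K$ independent of these parameters. It gives a solution on $(0,T)$. By \eqref{sob}, its flow $X$ has $\nabla X-\nabla X^\sharp$ as small as we wish in $L^\infty$, and $\|X-\id\|_\infty\le C$.

On a fixed large ball around a point of $\kappa^{-1}\Gamma$, $X(T)$ is therefore $C^1$-close, up to a translation, to $\hat X(T)\times\id_{\R^{d-2}}$. So $X(T)$ overlaps. Outside a bounded neighbourhood of $\kappa^{-1}\Gamma$, $\nabla X$ is close to $I$. Since $\|X-\id\|_\infty\le C$, any two points with the same image lie at a bounded distance from $\kappa^{-1}\Gamma$.

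Now undo the scaling \eqref{scale}. The initial velocity is $u_*+u'$, with
\[
u'(x)=\kappa^{-1}(v^\sharp+v^\flat)(0,x/\kappa).
\]
The field $u'$ is smooth and is supported in $B(x_0,\vare)$, and the data are compatible. The norm $\|u'\|_{L^2(\Omega_0)}$ equals the normalized norm of $(v^\sharp+v^\flat)(0)$. It is therefore at most $C(\Gamma)(\|\hat v(0)\|+\delta)+o(1)<\vare$. The overlap occurs at time $\kappa^2T<\vare$, and all multiple points of the flow lie in $B(x_0,\vare)$.

\textbf{Step 5: the first contact.} Let $t^*$ be the infimum of the times at which $X(t)$ is not injective on $\overline\Omega_0$. Embeddings form an open set in $C^1(\overline\Omega_0)$. Hence $0<t^*<\vare$, and $X(t^*)$ is not injective.

Suppose that $X(t^*,x)=X(t^*,x')$ with $x\ne x'$. If one of the two points were interior, the inverse function theorem would give a loss of injectivity at slightly earlier times. So both are boundary points. Finally, the trace of $X$ is continuous with values in $H^{m+3/2}(\p\Omega_0)\subset C^2$. For $k=\infty$ it is smooth, by Lemma \ref{reg}(3).
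\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the trace theorem there is a skew-symmetric $\psi\in H^{k+1}(\Omega_0)$ satisfying the hypotheses of \eqref{lift} with $h=-[(H_0\otimes H_0)n]_{\tan}$. Multiply $\psi$ by a cutoff to a thin boundary layer, and let $u_*$ be the divergence of the product. Then $(u_*,H_0)$ is compatible. Since $\psi$ vanishes to second order on the boundary, $\|u_*\|_{L^2}$ tends to zero with the thickness of the layer. Now apply Theorem \ref{main}.
\end{proof}

\appendix
\section{Two auxiliary lemmas}

Throughout the appendix, $D$ is the half-plane. The first lemma is the chain argument used for John domains (see \cite{DRS}), adapted to immersions.

\begin{lemma}\label{korn}
Let $X\in C^1(D)$ satisfy $|\nabla X|+|(\nabla X)^{-1}|\le K$. If $\nabla w,\pi\in L^2$, then
\[
\|\nabla w\|\le C(K)\|S_Xw\|,\qquad\|\pi\|\le C(K)\sup_{\varphi\in C_c^\infty(\overline D)}\frac{\int\pi\cof\nabla X:\nabla\varphi}{\|\nabla\varphi\|}.
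\]
\end{lemma}

\begin{proof}
Tile $D$ by the squares $Q=[k2^j,(k+1)2^j]\times[-2^{j+1},-2^j]$. Let $Q^+$ be the square directly below $Q$, and let $Q^*$ be a slight enlargement of $Q\cup Q^+$. By path lifting, each $y\in D$ has a neighbourhood which $X$ maps diffeomorphically onto a disc of radius $c(K)|y_2|$. A chain of boundedly many such neighbourhoods, contained in $Q^*$ and with overlaps of comparable measure, covers $Q\cup Q^+$.

Let $f=\nabla w(\nabla X)^{-1}$ or $f=\pi$. The inequalities of Korn and Ne\v cas on discs give constants $c_Q$ with $\|f-c_Q\|_{L^2(Q\cup Q^+)}\le e_Q$. Here $e_Q$ is $C(K)$ times the right side of the asserted inequality, localized to $Q^*$. Since $|Q^+|=4|Q|$,
\[
\|f\|_{L^2(Q)}\le\tfrac32e_Q+\tfrac12\|f\|_{L^2(Q^+)}.
\]
Each square equals $Q^+$ for exactly two squares $Q$. Hence $\|f\|\le\frac32\|(e_Q)\|_{\ell^2}+2^{-1/2}\|f\|$. The sets $Q^*$ have bounded overlap, and the lemma follows.
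\end{proof}

\begin{lemma}\label{corr}
Let $X^b$ be as in Section \ref{stab}. Let $X=X^b+\Xi$ satisfy $\det\nabla X=1$ and $\sup_\tau\|\nabla\Xi\|_{1,m}\le K$. Then there are linear operators $\mathfrak B(\tau)$ on $L^2\cap H^{-1}$ with $\cof\nabla X:\nabla\mathfrak Bg=g$ and, uniformly in $\kappa$,
\begin{gather*}
\|\mathfrak Bg\|\ls\|g\|_{H^{-1}},\qquad\|\nabla\mathfrak Bg\|\ls\|g\|_\kappa:=\|g\|+\kappa\|g\|_{H^{-1}},\\
\|\mathfrak B_\tau g\|\ls\big(\|\nabla X_\tau\|_\infty+\|\nabla X^b_\tau\|_\infty\big)\|g\|_{H^{-1}}.
\end{gather*}
\end{lemma}

\begin{proof}
Extend $g$ oddly to $\R^2$ and put $U=\nabla\Delta^{-1}g$. Then $\|U\|\ls\|g\|_{H^{-1}}$ and $\|\nabla U\|\ls\|g\|$. Let $U_\rho$ be the mollification of $U$ at a scale $\rho\ge1$, and set
\[
\mathfrak B^0g=\nabla X^b\,U+\nabla\Xi\,(U-U_\rho).
\]
Let $a=\cof\nabla X$. Using $a^\top\nabla X=I$, $\det\nabla X^b=1$ and the linearity of $\cof$, we find $a:\nabla\mathfrak B^0g=g+\mathcal Kg$, where
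\[
\mathcal Kg=-\dive(a^\top\nabla\Xi\,U_\rho)=\cof\nabla\Xi:\nabla(\nabla X^b\,U_\rho).
\]
The first expression gives $\|\mathcal Kg\|_{H^{-1}}\ls\|\nabla\Xi\|\|U_\rho\|_\infty\ls\rho^{-1}\|g\|_{H^{-1}}$.

By scaling and the one-dimensional Sobolev inequality,
\[
\|\nabla^2X^b\|_{L^2_{y_2}L^\infty_{y_1}}\ls\kappa^{1/2},\qquad\|U\|_{L^\infty_{y_2}L^2_{y_1}}\ls\|U\|^{1/2}\|\nabla U\|^{1/2}\ls\kappa^{-1/2}\|g\|_\kappa.
\]
It follows that $\|U_\rho\|_\infty\ls(\rho\kappa)^{-1/2}\|g\|_\kappa$. Also $\|\nabla U_\rho\|_\infty\ls\rho^{-1}\|g\|$. So the second expression for $\mathcal K$ gives
\[
\|\mathcal Kg\|\ls\|\nabla\Xi\|\,\|\nabla U_\rho\|_\infty+\|\nabla\Xi\|_{L^\infty_{y_2}L^2_{y_1}}\|\nabla^2X^b\|_{L^2_{y_2}L^\infty_{y_1}}\|U_\rho\|_\infty\ls\rho^{-1/2}\|g\|_\kappa.
\]
Fix $\rho$ so large that $\mathcal K$ has norm at most $\frac12$ for both $\|\cdot\|_{H^{-1}}$ and $\|\cdot\|_\kappa$. Put $\mathfrak B=\mathfrak B^0(1+\mathcal K)^{-1}$.

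Clearly $\|\mathfrak B^0g\|\ls\|g\|_{H^{-1}}$. The mixed-norm bounds above, \eqref{sob} and $\|U-U_\rho\|_{H^1}\ls\rho\|\nabla U\|$ give $\|\nabla\mathfrak B^0g\|\ls\|g\|_\kappa$. For the last estimate, differentiate in $\tau$ the formula for $\mathfrak B^0$ and the first expression for $\mathcal K$, and place the differentiated coefficients in $L^\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} S. B. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{115} (1990), 91--107.

\bibitem{Be} J. T. Beale, \emph{The initial value problem for the Navier--Stokes equations with a free surface}, Comm. Pure Appl. Math. \textbf{34} (1981), 359--392.

\bibitem{BP} J. Bourgain and N. Pavlovi\'c, \emph{Ill-posedness of the Navier--Stokes equations in a critical space in 3D}, J. Funct. Anal. \textbf{255} (2008), 2233--2247.

\bibitem{CCFGG1} A. Castro, D. C\'ordoba, C. Fefferman, F. Gancedo and J. G\'omez-Serrano, \emph{Finite time singularities for the free boundary incompressible Euler equations}, Ann. of Math. \textbf{178} (2013), 1061--1134.

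\bibitem{CCFGG2} A. Castro, D. C\'ordoba, C. Fefferman, F. Gancedo and J. G\'omez-Serrano, \emph{Splash singularities for the free boundary Navier--Stokes equations}, Ann. PDE \textbf{5} (2019); arXiv:1504.02775.

\bibitem{CLMS} R. Coifman, P.-L. Lions, Y. Meyer and S. Semmes, \emph{Compensated compactness and Hardy spaces}, J. Math. Pures Appl. \textbf{72} (1993), 247--286.

\bibitem{CEH} D. C\'ordoba, A. Enciso and M. Hernandez, \emph{Splash-squeeze singularities and analytic breakdown in ideal incompressible MHD}, arXiv:2512.02144.

\bibitem{CS1} D. Coutand and S. Shkoller, \emph{On the finite-time splash and splat singularities for the 3-D free-surface Euler equations}, Comm. Math. Phys. \textbf{325} (2014), 143--183.

\bibitem{CS2} D. Coutand and S. Shkoller, \emph{On the splash singularity for the free-surface of a Navier--Stokes fluid}, Ann. Inst. H. Poincar\'e C \textbf{36} (2019), 475--503.

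\bibitem{CT} D. G. Crowdy and S. Tanveer, \emph{A theory of exact solutions for plane viscous blobs}, J. Nonlinear Sci. \textbf{8} (1998), 261--279.

\bibitem{CHK} L. J. Cummings, S. D. Howison and J. R. King, \emph{Conserved quantities in Stokes flow with free surfaces}, Phys. Fluids \textbf{9} (1997), 477--480.

\bibitem{DMS} E. Di Iorio, P. Marcati and S. Spirito, \emph{Splash singularity for a free-boundary incompressible viscoelastic fluid model}, arXiv:1806.11089.

\bibitem{DRS} L. Diening, M. R\r{u}\v{z}i\v{c}ka and K. Schumacher, \emph{A decomposition technique for John domains}, Ann. Acad. Sci. Fenn. Math. \textbf{35} (2010), 87--114.

\bibitem{EM} D. G. Ebin and J. Marsden, \emph{Groups of diffeomorphisms and the motion of an incompressible fluid}, Ann. of Math. \textbf{92} (1970), 102--163.

\bibitem{GG} Y. Giga and Z. Gu, \emph{On existence of a collapsed bubble with surface tension in viscous incompressible fluid}, arXiv:2606.31266.

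\bibitem{HY} C. Hao and S. Yang, \emph{Splash singularity for the free boundary incompressible viscous MHD}, arXiv:2304.06893.

\bibitem{HLZ} G. Hong, T. Luo and Z. Zhao, \emph{On the splash singularity for the free-boundary problem of the viscous and non-resistive incompressible magnetohydrodynamic equations in 3D}, arXiv:2309.09747.

\bibitem{LY} T. Luo and S. Yang, \emph{Low-regularity a priori estimates, blow-up criterion, and self-intersection singularities for free-boundary ideal magnetohydrodynamics with surface tension}, arXiv:2607.00891.

\bibitem{OS} T. Ogawa and S. Shimizu, \emph{Maximal $L^1$-regularity and free boundary problems for the incompressible Navier--Stokes equations in critical spaces}, arXiv:2211.06952.

\bibitem{Ri} S. Richardson, \emph{Two-dimensional slow viscous flows with time-dependent free boundaries driven by surface tension}, European J. Appl. Math. \textbf{3} (1992), 193--207.

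\bibitem{SS} V. A. Solonnikov and V. E. \v{S}\v{c}adilov, \emph{On a boundary value problem for a stationary system of Navier--Stokes equations}, Proc. Steklov Inst. Math. \textbf{125} (1973), 186--199.

\end{thebibliography}

\end{document}
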